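# From noise-sustained to self-sustained fronts: a normal form for the onset of nonlinear absolute instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chomaz–Couairon model of a subcritical open flow is studied near its nonlinear absolute instability threshold. For arbitrary initial data and arbitrary small continuous inlet signals, we prove that the partial differential equation reduces to a scalar equation, with error bounds that are uniform in time. The reduced equation is a pitchfork, in general with a noninteger exponent, in which the outlet acts as dry friction. Under weak stationary inlet noise the front dynamics converge to a stationary diffusion with an explicit invariant density. At threshold this gives two laws for the front location, one for long and one for shorter domains. Both differ at leading order from the location of steady fronts with the same inlet amplitude.

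## 1. Introduction

An open flow can maintain a pattern in two ways. When the base state is convectively unstable, the pattern is amplified inlet noise and disappears with it [11]. When the instability is absolute, the pattern maintains itself. In subcritical systems the change between the two is governed by a nonlinear front and precedes linear absolute instability [10]. This paper determines how a forced system behaves at that change.

We use the model of Chomaz & Couairon [8, 10],

$$A_t=A_{xx}-(U-\alpha A^2)A_x+\mu A-A^3,\qquad A(0,t)=\eta(t),\quad A(L,t)=0, \tag{1.1}$$

with $U,\alpha,\mu>0$, in the subcritical case $\alpha U>6$. Its nonlinear threshold is $\mu_*=(3/\alpha)(U-3/\alpha)<U^2/4$.

Avitabile, Desroches, Knobloch & Krupa [4] computed the steady states of (1.1) for constant $\eta$ and explained their sensitivity to $\eta$ through canard segments. They also gave numerical evidence that these states account for the front statistics under variable inlet conditions in the convective regime. They did not obtain an equation of motion for the front, or its law under a noisy inlet near $\mu_*$. Our results are as follows.

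1. For $\mu<\mu_*$, all solutions with the same inlet signal converge to one another. In particular, the convective steady state found in [4] is unique and globally attracting (Proposition 2.1).

2. Near $\mu_*$, every solution approaches a front whose signed coordinate $r$ obeys
$$\dot r=\delta r+\beta\big(g(t)-|r|^{p-1}r-\theta e^{-\ell}\operatorname{sgn}r\big),\qquad p=\alpha U/3-1,$$
up to controlled errors (Theorem 3.1). Here $\delta$, $g$ and $\ell$ are the rescaled $\mu-\mu_*$, $\eta$ and $L$. The signal may change sign and vary on any time scale.

3. For stationary noise of amplitude $\kappa\to0$, the rescaled coordinate converges to a stationary gradient diffusion (Theorem 4.2). In long domains the transition occupies a window $\mu-\mu_*=O(\kappa^{2(p-1)/(p+1)})$.

4. At $\mu=\mu_*$, with $3L/\alpha\ge(1+\nu)\log(1/\kappa)$ for some $\nu>0$, the front lies at
$$X_*=\max\Big\{\frac2U\log\frac1\kappa,\ \frac{2\alpha}{3}\log\frac1\kappa-L\Big\}+O(1),$$
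and we find the limit law of the $O(1)$ term (Section 4.3).

The threshold $\mu_*$ and the scaling laws of steady unforced global modes are due to Couairon & Chomaz [8, 10]. Avery et al. [5] analyze steady states in large domains rigorously when the front is pulled, that is, linearly determined. Noise-sustained structures have been studied through linear theory [15] and simulation [9, 11]. Front motion driven by exponentially small boundary interactions goes back to Carr & Pego [7]. Diffusion limits are known for bistable fronts near a wall [6] and for pushed fronts on the line [12], in both cases with noise in the bulk.

Our proof uses the *shape defect function* of An, Henderson & Ryzhik [2]. They also exploit a weighted conservation form for reactive conservation laws [1, 2]. These tools give convergence rates to traveling waves for nonnegative unforced solutions on the line [3, 16]. The new step is a bound on the defect that holds for all large times, for forced solutions that change sign, on both sides of the threshold.

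Section 2 collects the exact identities of the model, and Section 3 states the reduction. Section 4 applies it to slow and to stochastic inlets, and Section 5 discusses the results. The reduction is proved in Appendix A.

## 2. Basic properties of the model

Set
$$\gamma=3/\alpha,\qquad p=U/\gamma-1>1,\qquad q=\mu/\gamma^2,\qquad \delta=q-p,\qquad \ell=\gamma L,$$
so that $\delta=(\mu-\mu_*)/\gamma^2$. Writing $A(x,t)=\sqrt\mu\,u(\gamma x,\gamma^2t)$ gives

$$u_t=u_{xx}-(1+p-3qu^2)u_x+q(u-u^3)=(\partial_x-1)(u_x-pu+qu^3)+\delta u, \tag{2.1}$$

with $u(0,t)=g(t)$ and $u(\ell,t)=0$. The signal $g$ is continuous. Solutions are bounded, continuous, and smooth for $x,t>0$. We allow $\ell=\infty$, in which case all outlet terms are absent.

Constants $C$ depend only on $p$ unless stated otherwise. We use the standard existence theory, gradient estimates and Harnack inequality for parabolic equations with bounded coefficients [14].

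Write $z^{[p]}=|z|^{p-1}z$ and define
$$\phi(z)=\frac{z^{[p]}}{\sqrt{1+|z|^{2p}}},\qquad \Phi_r(x)=\phi(re^x).$$
The function $\phi$ is Lipschitz, and $\Phi_r'=p\Phi_r(1-\Phi_r^2)$. Thus $\Phi_r$ is a steady solution at $\delta=0$. It is a front located at $x=\log(1/|r|)$, with plateau value $\operatorname{sgn}r$. Its tail grows at the larger of the two spatial rates $1$ and $p$. This is the orbit flip of [4, 10].

The second form of (2.1) yields a weighted version of the classical $L^1$ contraction for conservation laws.

**Proposition 2.1.** *Let $u,\tilde u$ solve (2.1) on an interval $I\subset[0,\infty)$, with $u\le\tilde u$ at its finite endpoints. Then*
$$\int_I e^{-x}(u-\tilde u)_+(x,t)\,dx\le e^{\delta t}\int_I e^{-x}(u-\tilde u)_+(x,0)\,dx .$$

*Proof.* The function $v=e^{-x}(u-\tilde u)$ solves $v_t=(v_x-kv)_x+\delta v$, where $k=p-1-q(u^2+u\tilde u+\tilde u^2)$ is bounded. Take a convex $\Theta$ that vanishes for $v\le\sigma$, with $\Theta'=1$ for $v\ge2\sigma$ and $\Theta''\le2/\sigma$. Then
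$$\frac{d}{dt}\int\Theta(v)\le\frac14\int\Theta''(v)k^2v^2+\delta\int\Theta'(v)v .$$
The first term on the right is $O(\sigma\log(1/\sigma))$, because $v=O(e^{-x})$. Integrate in time and let $\sigma\to0$. ∎

The same proof applies to sub- and supersolutions, and so gives the comparison principle. For $\delta<0$, any two solutions with the same $g$ converge exponentially in the weighted norm. When $g$ is constant, a steady state exists between the constant sub- and supersolutions $\pm\max(1,|g|)$. It is therefore unique and globally attracting.

Extend $u$ by zero for $x>\ell$, and define

$$\psi(x)=e^{-x}-e^{-px},\qquad c_p=\int_0^\infty\frac{dy}{\sqrt{1+y^{2p}}},\qquad \beta=\frac{p-1}{c_p},\qquad r(t)=\frac1{c_p}\int_0^\infty\psi u\,dx .$$

The normalization is chosen so that $\int_{\mathbb R}e^{-x}\Phi_s\,dx=c_ps$.

**Lemma 2.2.** *With $N(t)=\int_0^\infty e^{-px}u^3dx$,*
$$\dot r=\delta r+\beta(g-qN)+c_p^{-1}\psi(\ell)\,u_x(\ell,t). \tag{2.2}$$

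*Proof.* Multiply (2.1) by $\psi$ and integrate by parts, using
$$\psi(0)=0,\qquad \psi'(0)=p-1,\qquad \psi''+(1+p)\psi'+p\psi=0,\qquad \psi'+\psi=(p-1)e^{-px}.$$
If $g$ is only continuous, do this with $\psi(x-x_0)$ on $[x_0,\ell]$, integrate in time, and let $x_0\to0$. ∎

## 3. The reduced system

Identity (2.2) is exact but not closed. To close it we need the boundary layer at the outlet. Appendix A.4 shows that there is exactly one number $\theta$ for which

$$B'=pB(1-B^2)-(p-1)\theta e^x,\qquad B(0)=0,\qquad B(-\infty)=1 \tag{3.1}$$

has a solution, and that $\theta>0$. Define
$$\chi(t)=-\frac{1-e^{-(p-1)\ell}}{(p-1)\theta}\,u_x(\ell,t).$$

**Theorem 3.1.** *Let $h>0$ be sufficiently small, depending only on $p$. Put $\Lambda=\log(1/h)$ and $\zeta=h\Lambda$, and suppose that*
$$|g(t)|\le h,\qquad -\Lambda^{-4}\le\delta\le h^{1-1/p},\qquad e^{-\ell}\le h. \tag{3.2}$$
*Then every solution has the following properties for $t\ge2/h$.*

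*(i) $|r|\le Ch^{1/p}$, and $|u(x,t)-\Phi_{r(t)}(x)|\le C\zeta e^x$ for all $x\ge0$.*

*(ii) The coordinate $r$ satisfies*
$$\dot r=\delta r+\beta\big(g-r^{[p]}-\theta e^{-\ell}\chi\big)+E,\qquad |E|\le C\big(\zeta|r|^{p-1}+\zeta^{\min(p,3)}\big). \tag{3.3}$$

*(iii) For each $\varrho>0$ there is $n=n(p,\varrho)$ such that, if $h\le1/n$ and $\ell<\infty$, then $|\chi|\le1+\varrho$. Moreover $|\chi(t)-\operatorname{sgn}r(t)|\le\varrho$ whenever $t-n\ell\ge2/h$ and $|r|\ge n\zeta$ on $[t-n\ell,t]$.*

Condition (3.2) covers a full neighborhood of $(g,\delta,e^{-\ell})=(0,0,0)$. It is needed only up to the time considered. The front is resolved when $|r|\gg\zeta$, and $E$ is negligible compared with $|r|^p$ in that range if $p\le3$. For every $p$, we show below that $E$ vanishes in the scaling limits of interest.

These limits take the form

$$(R-F)'\in\Delta R-aR^{[p]}-b\operatorname{Sgn}R\quad\text{a.e.},\qquad a,b\ge0. \tag{3.4}$$

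Here $F$ is a continuous input, $R-F$ is locally Lipschitz, $\operatorname{Sgn}R=\{\operatorname{sgn}R\}$ for $R\neq0$, and $\operatorname{Sgn}0=[-1,1]$. We use two facts.

* **Ordering.** Two solutions of (3.4) with the same $F$ satisfy $(R-\tilde R)'\le\Delta(R-\tilde R)$ a.e. where $R>\tilde R$. Hence solutions remain ordered and are determined by their initial values.
* **Passage to the limit.** Suppose that $r(T\tau)/\epsilon\to R(\tau)$ locally uniformly, with $h$, $\zeta/\epsilon$ and $\ell/T$ tending to zero. By (iii), every weak-* limit of $\chi(T\tau)$ lies in $\operatorname{Sgn}R(\tau)$ for a.e. $\tau$.

## 4. Variable inlet conditions

Fix a level $\lambda\in(0,1)$, let $z_\lambda=\phi^{-1}(\lambda)$, and define the front location by $X(t)=\min\{x:|u(x,t)|=\lambda\}$. Theorem 3.1(i) implies

$$X+\log\epsilon\to\log(z_\lambda/|R|)\qquad\text{if } r/\epsilon\to R\ne0,\quad \zeta/\epsilon\to0,\quad \epsilon\to0. \tag{4.1}$$

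### 4.1. Slowly varying inlet boundary condition

**Theorem 4.1.** *Let $u(\cdot,0)=0$, $T=\epsilon^{1-p}/\beta$ and $g(t)=\epsilon^pG(t/T)$, where $G$ is continuous and $G(0)=0$. Suppose that $\delta T\to\Delta\in\mathbb R$ and $\theta e^{-\ell}\epsilon^{-p}\to b<\infty$ as $\epsilon\to0$. Then $r(T\tau)/\epsilon$ converges locally uniformly to the unique solution of*
$$R'\in\Delta R+G(\tau)-R^{[p]}-b\operatorname{Sgn}R,\qquad R(0)=0. \tag{4.2}$$

*Proof.* Extend $u$ and $g$ by zero to negative times, so that there is no transient. On a bounded $\tau$-interval, (3.2) holds with $h=K\epsilon^p$ for a fixed large $K$. Then $r/\epsilon$ is bounded, $\zeta/\epsilon\to0$, and $E=o(\epsilon^p)$. By (3.3), the rescaled paths are uniformly Lipschitz. If $b>0$, then $\ell=O(\Lambda)=o(T)$. If $b=0$, the outlet term tends to zero. Every subsequential limit therefore solves (4.2), whose solution is unique. ∎

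This covers the sinusoidal and Wiener inlets simulated in [4], when $\mu$ is near $\mu_*$. For $g$ equal to $\kappa$ times a Wiener process, take $\epsilon=(\kappa^2/\beta)^{1/(3p-1)}$. Then $G$ is a standard Wiener process.

For constant $G\ge0$, the positive equilibria of (4.2) satisfy $\Delta=R^{p-1}+(b-G)/R$. This curve has a fold exactly when $G<b$, that is, when $g<\theta e^{-\ell}$.

For $L=10\pi$, the factor $e^{-\ell}$ is about $6.5\times10^{-9}$ at $\alpha=5$ and $3.4\times10^{-21}$ at $\alpha=2$. These orders of magnitude are consistent with [4], where hysteresis appears at $\eta=10^{-10}$ in the first case, but only below $3.5\times10^{-17}$ in the second.

### 4.2. Stochastic inlet boundary condition

Let $g=\kappa\xi(t)$, where $\xi$ is a stationary process with continuous paths that satisfies:

* **(N1)** $\sup_{[0,1]}|\xi|$ has finite moments of all orders;
* **(N2)** $T^{-1/2}\int_0^{T\tau}\xi\,dt$ converges in law, locally uniformly in $\tau$, to a standard Wiener process as $T\to\infty$;
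* **(N3)** $\mathbb E\big|\int_0^t\xi\,ds\big|^4=O(t^2)$, uniformly in $t>0$.

These conditions hold for every continuous centered stationary Gaussian process whose covariance is integrable with integral one. Gaussianity is not required.

**Theorem 4.2.** *Let $\kappa\to0$, with $\delta$, $\ell$ and a scale $\epsilon$ depending on $\kappa$. Assume that $\epsilon\ge\kappa^{1-\nu}$ for some $\nu>0$, and put $T=(\epsilon/\beta\kappa)^2$. Suppose that*
$$\Delta_\kappa:=\delta T\to\Delta,\qquad a_\kappa:=\beta\epsilon^{p-1}T\to a,\qquad b_\kappa:=\beta\theta e^{-\ell}T/\epsilon\to b,$$
*with finite limits. Suppose also that either $a>0$, or $\delta\le0$ and $(\Delta,b)\ne(0,0)$.*

*Then, for any initial data and any times $t_\kappa\ge\kappa^{-2}$, the process $R_\kappa(\tau)=r(t_\kappa+T\tau)/\epsilon$ converges in law, locally uniformly in $\tau\in\mathbb R$, to the stationary solution of*
$$dR=-V'(R)\,d\tau+dW,\qquad V(R)=-\frac{\Delta R^2}{2}+\frac{a|R|^{p+1}}{p+1}+b|R|. \tag{4.3}$$
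*Its invariant density is proportional to $e^{-2V}$.*

The times $t_\kappa$ may be arbitrarily large, so the theorem describes the statistically steady regime. It includes reversals of the plateau, which occur as $R$ changes sign.

*Proof.* Constants in this proof may also depend on $\Delta,a,b$ and the law of $\xi$.

*Step 1: reduction.* Since $a_\kappa$ is bounded, $\epsilon=O(\kappa^{2/(p+1)})$. Choose $\nu'\in(0,\nu)$ with
$$(1-\nu')\min(p,3)>\frac{2p}{p+1},$$
and set $h=\kappa^{1-\nu'}$. Then $\zeta/\epsilon\to0$. By (N1) and a union bound, the event that $|g|\le h$ for $|t-t_\kappa|\le\kappa^{-2}$ has probability tending to one. We work on this event.

The remaining conditions in (3.2) also hold. Indeed, $e^{-\ell}=O(\kappa^2/\epsilon)=o(h)$ and $|\delta|=O(\kappa^{2\nu})$. If $\delta>0$, then $a>0$, so $\delta=O(\kappa^{2(p-1)/(p+1)})=o(h^{1-1/p})$. Note also that $\ell=O(\Lambda)=o(T)$ if $b>0$.

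Apply Theorem 3.1 with time origin $t_\kappa-\kappa^{-2}$, and put
$$W_\kappa(\tau)=T^{-1/2}\int_{t_\kappa}^{t_\kappa+T\tau}\xi\,dt,\qquad \Sigma_\kappa=\frac{1}{2\kappa^2T}=\frac{\beta^2}{2\epsilon^2}.$$
For $|\tau|\le\Sigma_\kappa$ we obtain
$$(R_\kappa-W_\kappa)'=D_\kappa:=\Delta_\kappa R_\kappa-a_\kappa R_\kappa^{[p]}-b_\kappa\chi+TE/\epsilon .$$
By the choice of $\nu'$,
$$\frac{T|E|}{\epsilon}\le C\frac\zeta\epsilon\,a_\kappa|R_\kappa|^{p-1}+C\zeta^{\min(p,3)}\frac{\epsilon}{\kappa^2}\le o(1)\big(1+a_\kappa|R_\kappa|^p\big).$$

*Step 2: confinement.* For $R_\kappa\ge0$,
$$D_\kappa\le\Delta_\kappa R_\kappa-\tfrac12a_\kappa R_\kappa^p-b_\kappa\chi+o(1).$$
Hence $D_\kappa\le C$ whenever $R_\kappa\ge0$. Moreover, there are $R_0,c_0>0$ such that $D_\kappa(\tau)\le-c_0$ whenever $R_\kappa\ge R_0$ on $[\tau-1,\tau]$. This is immediate if $a>0$ or $\Delta<0$. Otherwise $\delta\le0$ and $b>0$, and it follows from Theorem 3.1(iii).

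Fix $\tau$ with $R_\kappa(\tau)>R_0$. Let $\tau_0$ be the last earlier time at which $R_\kappa=R_0$, or $-\Sigma_\kappa$ if there is none in $[-\Sigma_\kappa,\tau]$. Then
$$R_\kappa(\tau)\le R_\kappa(\tau_0)+C-c_0(\tau-\tau_0)+W_\kappa(\tau)-W_\kappa(\tau_0).$$
If $\tau_0=-\Sigma_\kappa$, then $R_\kappa(\tau_0)\le C/\epsilon\le c_0(\tau-\tau_0)/2$ for small $\kappa$. Treating negative values in the same way gives
$$|R_\kappa(\tau)|\le C+\sup_{s\ge0}\big(|W_\kappa(\tau)-W_\kappa(\tau-s)|-c_0s/2\big).$$

By (N3) and Kolmogorov's moment criterion,
$$\mathbb E\sup_{0\le s\le\Sigma}|W_\kappa(\tau)-W_\kappa(\tau-s)|^4\le C\Sigma^2 .$$
Summing over dyadic ranges of $s$ yields
$$\limsup_{\kappa\to0}\mathbb P(|R_\kappa(\tau)|>K)\le\varpi(K), \tag{4.4}$$
where $\varpi$ does not depend on $\tau$ and $\varpi(K)\to0$ as $K\to\infty$.

*Step 3: identification.* Since $D_\kappa\operatorname{sgn}R_\kappa\le C$, (4.4) and (N2) bound $R_\kappa$ in probability on compact intervals. The same then holds for $D_\kappa$. Thus $(R_\kappa,W_\kappa,b_\kappa\int_0^\tau\chi)$ is tight.

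Pass to a subsequence and an almost surely convergent representation. The limit $R$ solves (3.4) on $\mathbb R$, with $F=W$ a two-sided Wiener process, and it inherits the bound (4.4).

The drift in (4.3), with $V'(0)=0$, is locally bounded and confining. Such a scalar equation has unique strong solutions, and their laws converge in total variation to the invariant law [13, §5.5; 17, §V.54]. Let $R^\pm$ be the strong solutions driven by $W$ that start from $\pm K$ at time $-\Sigma$. They also solve (3.4).

By the ordering property, $R^-\le R\le R^+$ on $[-\Sigma,\infty)$ with probability at least $1-\varpi(K)$. Let $\Sigma\to\infty$ and then $K\to\infty$. The finite-dimensional distribution functions of $R$ are squeezed to those of the stationary solution. ∎

### 4.3. Statistics of the front location

By (4.1), under the hypotheses of Theorem 4.2,
$$X(t_\kappa)+\log\epsilon\Rightarrow\log(z_\lambda/|R(0)|).$$
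Let $\Gamma_s$ denote a Gamma random variable with shape $s$ and scale one.

**Corollary 4.3.** *Let $\mu=\mu_*$, $t_\kappa\ge\kappa^{-2}$ and $\ell_\kappa=\frac{2p}{p+1}\log(1/\kappa)$.*

*(a) If $\ell-\ell_\kappa\to+\infty$, or $\ell=\infty$, then*
$$(p+1)X(t_\kappa)-2\log\frac1\kappa\ \Rightarrow\ \log\frac{2z_\lambda^{p+1}}{(p+1)\beta}-\log\Gamma_{1/(p+1)} .$$

*(b) If $\ell-\ell_\kappa\to-\infty$ and $\ell\ge(1+\nu)\log(1/\kappa)$ for some $\nu>0$, then*
$$X(t_\kappa)+\ell-2\log\frac1\kappa\ \Rightarrow\ \log\frac{2\theta z_\lambda}{\beta}-\log\Gamma_1 .$$

*Proof.* In (a), take $\epsilon^{p+1}=(p+1)\beta\kappa^2/2$. Then $b=0$ and $2V=|R|^{p+1}$, so $|R|^{p+1}$ has the law of $\Gamma_{1/(p+1)}$. In (b), take $\epsilon=\beta\kappa^2e^\ell/(2\theta)$. Then $a=0$ and $2V=|R|$, so $|R|$ has the law of $\Gamma_1$. ∎

If $\ell-\ell_\kappa$ has a finite limit, Theorem 4.2 applies with the scale of case (a) and $b>0$. Since $X_*=X/\gamma$ and $(p+1)\gamma=U$, these cases together give result 4 of the Introduction, with the $O(1)$ term bounded in probability.

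## 5. Discussion

At $\delta=0$ and $\ell=\infty$, the steady state with inlet value $\kappa$ is $\Phi_r$ with $\phi(r)=\kappa$. Its front lies at $p^{-1}\log(1/\kappa)+O(1)$. Stationary noise of the same amplitude places the front at $2(p+1)^{-1}\log(1/\kappa)+O(1)$. The ratio is $2p/(p+1)$, which equals $1.9$ for $U=12$ and $\alpha=5$.

The steady-state description of front statistics in [4] therefore does not extend to the transition under such noise. There the front relaxes slowly and integrates the signal over a long time. This does not conflict with the stochastic simulations in [4], which use a Wiener inlet well below $\mu_*$.

The outlet is usually regarded as having little influence on the front. At the transition, the two boundaries act through the terms $|r|^p$ and $\theta e^{-\ell}$. The outlet dominates once the front is farther than about $\ell/p$ from the inlet. In Corollary 4.3(b), lengthening the domain moves the front upstream by the same amount.

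The results have three limits. The reduction is local in $\mu$, and gives no front law at a fixed distance below $\mu_*$. The constant $\theta$ is characterized by (3.1) but not evaluated. Finally, the proof uses the factorization (2.1), so we make no claim for other subcritical systems.

## Appendix A. Proof of Theorem 3.1

Throughout, (3.2) holds and $h$ is small, so that $1\le q\le p+1$. We use the symmetry $u\mapsto-u$ freely.

### A.1. Amplitude bounds

**Lemma A.1.** *For $t\ge3+1/h$,*
$$u^2\le1+h,\qquad |u|\le C\min(1,he^{px}),\qquad |\delta|\int_0^\infty e^{-x}|u|\,dx\le Ch .$$
*For $1\le x\le\ell$, also $|u_x|\le C\min(1,he^{px})$ and $|\delta u|\le Che^x$.*

*Proof.* Comparison with the homogeneous solution $(1-e^{-2qt})^{-1/2}$ gives the first bound. It also gives $|u|\le2$ for $t\ge1$.

Let $\bar u$ solve (2.1) on the half-line for $t\ge1$, starting from the constant $2$. Let its inlet value decrease smoothly from $2$ to $h$ during $1\le t\le2$, and remain at $h$ afterwards. By comparison,
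$$h\le\bar u\le2,\qquad \bar u_t\le0,\qquad |u|\le\bar u .$$
The mass $M=\int_0^\infty e^{-x}\bar u\,dx$ decreases and lies in $[0,2]$. Hence there is a time $t_*\in(2,2+1/h)$ at which $\int e^{-x}|\bar u_t|\,dx\le2h$.

At that time, integrating (2.1) from $x$ to $\infty$ gives
$$e^{-x}(\bar u_x-p\bar u+q\bar u^3)=\int_x^\infty e^{-y}(\delta\bar u-\bar u_t)\,dy\le H:=\delta_+M+2h. \tag{A.1}$$
Thus $\bar u_x\le p\bar u+He^x$. It follows that $\bar u\le CHe^{px}$ and $M\le CH^{1/p}$. Consequently $H\le Ch^{1-1/p}H^{1/p}+2h$, and so $H\le Ch$.

This proves $|\delta|M\le Ch$ when $\delta\ge0$. When $\delta<0$, evaluate the identity in (A.1) at $x=0$. There $\bar u_x\ge0$, so $-ph\le\delta M+2h$, and the same bound follows.

Finally, $\bar\rho=e^{-x}\bar u$ satisfies $\bar\rho_x\le(p-1)\bar\rho+Ch$. For $x\ge1$ this gives
$$\bar\rho(x)\le C\int_{x-1}^x\bar\rho\,dy+Ch\le C(M+h),$$
and hence $|\delta|\bar u\le Che^x$. These bounds persist for $t\ge t_*$ because $\bar u$ decreases in time. The bound on $u_x$ follows from local gradient estimates, applied to (2.1) as a linear equation with bounded coefficients. ∎

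### A.2. The shape defect

**Lemma A.2.** *For $t\ge2/h$ and $1\le x\le\ell$,*
$$|u_x-pu(1-u^2)|\le Che^x .$$

*Proof.* Let $w=u_x-qu(1-u^2)$ and $J=e^{-x}w$. By the last bound in Lemma A.1, it suffices to prove $|J|\le Ch$.

Equation (2.1) reads $u_t=w_x-w+\delta u_x$. Applying $\partial_x-q(1-3u^2)$ gives
$$J_t=J_{xx}+\omega J_x+\delta J,\qquad \omega=1-p+3qu^2 .$$
For $t\ge3+1/h$, Lemma A.1 provides the starting bound
$$|J|\le C_0\min(e^{-x},he^{(p-1)x})\le C_0h^{1/p}. \tag{A.2}$$

We claim that there are $C_1,c_1>0$, depending only on $p$, with the following property. Let $C_1h\le H\le C_0h^{1/p}$ and $t'\ge3+1/h$. If $|J|\le H$ on $[1,\ell]$ from time $t'$ onward, then $|J|\le(1-c_1/4)H$ from time $t'+2\Lambda^3$ onward. Iterating this $O(\Lambda)$ times takes time $O(\Lambda^4)=o(1/h)$ and proves the lemma.

To prove the claim, put $y=\log(1/H)$. Since $u^2\le1+h$ and $h\le H$,
$$-\omega_x=6q^2u^2(u^2-1)-6que^xJ\le C_2e^{x-y}. \tag{A.3}$$
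Choose $K\ge1$ with $e^K\ge\max(2C_0,C_2)$, and set $C_1=\max(e^{K+1},2C_0e^{3(p-1)})$. Then $y+K+1\le\ell$, and $y-K>3$ for small $h$.

Fix $t\ge t'+2\Lambda^3$. For $s\in[t-2\Lambda^3,t]$, define
$$j(x,s)=\pm e^{\delta(t-s)-2|\delta|\Lambda^3}J(x,s)/H .$$
Then $j_s=j_{xx}+\omega j_x$ and $|j|\le1$. By (A.2), $j\le1/2$ for $1\le x\le3$ and for $x\ge y+K$.

Apply Harnack's inequality to the nonnegative solution $1-j$ on $[y-K-1,y+K+1]$. It gives $c_1\in(0,1/2)$ such that $j\le1-c_1$ on $[y-K,y+K]$ for $s\ge t-\Lambda^3$. For these times, $Z=(j-1+c_1)_+$ is supported in $[3,y-K]$.

We have $Z(x)^2\le(y-K-x)\int Z_x^2$ on that interval. Together with (A.3), this gives
$$\frac d{ds}\int Z^2=-2\int Z_x^2-\int\omega_xZ^2\le-(2-C_2e^{-K})\int Z_x^2\le-\Lambda^{-2}\int Z^2 .$$
Hence $\int Z(x,t)^2dx\le\Lambda e^{-\Lambda}$. Interior estimates bound $j_x(\cdot,t)$ on $[2,y]$ by a constant, so $Z(\cdot,t)\le c_1/2$ for small $h$. Since $|\delta|\Lambda^3\le1/\Lambda$,
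$$|J(\cdot,t)|\le e^{2/\Lambda}(1-c_1/2)H\le(1-c_1/4)H. \qquad ∎$$

### A.3. Proof of (i) and (ii)

Fix $t\ge2/h$. We first find $s$ such that
$$|s|^p\le Ch,\qquad |u-\Phi_s|\le C\min(1,he^x)\quad(x\ge0). \tag{A.4}$$

Choose $a_0\in(0,1)$ with $p':=p(1-3a_0^2)>1$. Let $x_1=\Lambda-K$, with the constant $K$ so large that the error in Lemma A.2 is less than $pa_0(1-a_0^2)$ on $[1,x_1]$. Let $Y$ be the first point of $[1,x_1]$ at which $|u|=a_0$, or $Y=x_1$ if there is none.

We may assume $u(Y)\ge0$. Define $s\ge0$ by $\Phi_s(Y)=u(Y)$. Then $s^pe^{pY}\le Cu(Y)\le Che^{pY}$, so $s^p\le Ch$.

The difference $D=u-\Phi_s$ vanishes at $Y$ and satisfies
$$D'=kD+O(he^x),\qquad k=p(1-u^2-u\Phi_s-\Phi_s^2).$$
We estimate it on three regions.

* On $[1,Y]$ we have $k\ge p'>1$. Integrating backward from $Y$ gives $|D|\le Che^x$.
* If $Y<x_1$, then $u\ge a_0$ on $[Y,x_1]$, because $u_x>0$ wherever $u=a_0$. Thus $k\le p(1-\Phi_s^2)=(\log\Phi_s)'$. The forward propagator is at most $1/a_0$, and again $|D|\le Che^x$.
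* On $[0,1]$ both functions are $O(h)$. For $x\ge x_1$ we have $|D|\le3\le Che^x$.

This proves (A.4). Next,
$$c_p|r-s|\le\int_0^\infty e^{-x}|D|\,dx+\int_{-\infty}^0e^{-x}\Phi_s\,dx+\int_0^\infty e^{-px}|u|\,dx\le C\zeta .$$
Since $\phi$ is Lipschitz, the profile estimate in (i) follows. The bound $|r|\le Ch^{1/p}$ follows from Lemma A.1.

For (ii), identity (2.2) gives $E=\beta(r^{[p]}-qN)$. Since $(e^{-px}\Phi_s)'=-pe^{-px}\Phi_s^3$,
$$p\int_0^\infty e^{-px}\Phi_s^3\,dx=\phi(s)=s^p+O(h^3).$$
Moreover, $|u^3-\Phi_s^3|\le C(\Phi_s^2|D|+|D|^3)$, and (A.4) gives
$$\int_0^\infty e^{-px}\Phi_s^2|D|\,dx\le Chs^{p-1}\int_0^\infty z^{-p}\phi(z)^2dz\le Chs^{p-1},$$
$$\int_0^\infty e^{-px}|D|^3dx\le C\Lambda h^{\min(p,3)}.$$
Using $|r-s|\le C\zeta$, we obtain
$$|pN-r^{[p]}|\le C\big(\zeta|r|^{p-1}+\zeta^{\min(p,3)}\big).$$
The remaining term $\delta N=qN-pN$ obeys the same bound, because $|\delta r|\le Ch$ by Lemma A.1. ∎

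### A.4. The outlet layer and proof of (iii)

*Steady states.* At $\delta=0$, a steady state on $[-m,0]$ satisfies
$$S'=pS(1-S^2)-ce^x \tag{A.5}$$
for some constant $c$. If $|S|\le2$ and $m\ge1$, integration over $[-1,0]$ gives $|c|\le C$. Choose $K$ so that $|c|e^{-K}<3p/8$ for all such $c$. Then $S'>0$ wherever $S=1/2$ and $x\le-K$. Hence
$$S(-m)\ge\tfrac12\quad\Longrightarrow\quad S>\tfrac12\ \text{ on }(-m,-K]. \tag{A.6}$$

Steady states with any prescribed end values in $[-2,2]$ can be reached monotonically. Start from the constant $-2$, or from $2$, and move the boundary values smoothly and monotonically to the prescribed ones in unit time. The solution is monotone in time and converges in $C^1$ to a steady state. For fixed $m$ and a fixed time, it depends continuously in $C^1$ on $\delta$. We call these solutions the lower and upper barriers.

Consider steady states with $|S|\le2$, $S(-m)\ge1/2$ and $S(0)=0$, and let $m\to\infty$. Any subsequential limit $B$ solves (A.5) and lies in $[1/2,2]$ for $x\le-K$. Write the equation as
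$$(B-1)'=-pB(1+B)(B-1)-ce^x .$$
Integration from $-\infty$ shows that $B(-\infty)=1$. It also shows that $c>0$, since otherwise $B\ge1$ everywhere, contradicting $B(0)=0$.

The value of $c$ is unique. If $c'<c''$ gave two solutions tending to $1$, their difference would satisfy $D'=kD-(c''-c')e^x$, with $k\to-2p$ as $x\to-\infty$. Integration from $-\infty$ would give $D(0)<0$, whereas $D(0)=0$.

Call this value $c_*=(p-1)\theta$. We have proved the assertion about (3.1). We have also shown that $-S'(0)\to c_*$ as $m\to\infty$, uniformly over the steady states just considered.

*Comparison.* Fix $\varrho>0$, and recall that $|u|\le2$ for $t\ge1$. Choose a large $m\ge K+2$, then a large time $T_1$, and finally $h$ small, so that $|\delta|$ is small. Comparison with translated barriers gives three statements.

(a) The upper barrier with end values $(2,0)$, applied to $\pm u$ on $[\ell-m,\ell]$, gives $|u_x(\ell,t)|\le c_*(1+\varrho)$.

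(b) Suppose that $u(\ell-m,\cdot)\ge1/2$ on $[t-T_1,t]$. The lower barrier with end values $(1/2,0)$ gives $-u_x(\ell,t)\ge c_*(1-\varrho/2)$.

(c) Suppose that $u(x,\cdot)\ge1/2$ on $[t'-T_1,t']$, where $x+K+2\le\ell$. Use the lower barrier with end values $(1/2,-2)$ on $[x,x+K+2]$. The strict inequality in (A.6) gives $u(\cdot,t')\ge1/2$ on $[x+1,x+2]$.

Statement (a) proves $|\chi|\le1+\varrho$.

Now suppose that $r\ge n\zeta$ on $[t-n\ell,t]$. Define $x_0$ by $C\zeta e^{x_0}=1/4$, with the constant $C$ from (i). For large $n$, part (i) gives
$$u(x_0,\cdot)\ge\phi\big(n/(4C)\big)-\tfrac14\ge\tfrac12$$
throughout this time interval. Also $\ell-x_0\ge\log(4C\Lambda)\ge m+1$ for small $h$.

At most $\ell$ applications of (c), with steps of length between $1$ and $2$, carry this lower bound from $x_0$ to $\ell-m$. Each application uses time $T_1$. If $n\ge2T_1$, statement (b) therefore applies at time $t$. Since $e^{-(p-1)\ell}\le h^{p-1}$, we conclude that $|\chi(t)-1|\le\varrho$ for small $h$. The case $r\le-n\zeta$ is symmetric. ∎
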